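\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sxc}{sxc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Par}{PAR}

\begin{document}

\title[Symmetric Extensions of Permutation Invariant 0/1-Polytopes]{Sizes of Symmetric Extensions of the Parity Polytope and of All Permutation Invariant 0/1-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1991 Yannakakis described the parity polytope by an extended formulation of size $\Theta(n^2)$ that is symmetric under coordinate permutations. Without symmetry, linear size is possible. In this paper we show that symmetry costs only a polylogarithmic factor: there is a symmetric extension of size $O(n\log^3 n)$, which is optimal up to a factor $O(\log^2 n)$. Moreover, we determine the smallest size of a symmetric extension for every permutation invariant $0/1$-polytope in $\RR^n$. The answer is tight up to a polylogarithmic factor in general, and up to a constant factor once it exceeds $n^{1+\delta}$ for a fixed $\delta>0$. Its maximum over all these polytopes is $\Theta(n^{5/3})$.
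\end{abstract}
\maketitle

\section{Introduction}

A polytope with many facets is often the projection of a polytope with few. Such descriptions, called extended formulations, tend to inherit the symmetries of the polytope they describe. It is therefore natural to ask how small a formulation can be if it has to keep these symmetries.

The standard first example is the parity polytope $\Par_n\subseteq\RR^n$, the convex hull of the $0/1$-vectors with an even number of ones. In its own space it is given by $0\le x_v\le 1$, $v\in[n]$, and the $2^{n-1}$ inequalities~\cite{Jer75}
\begin{equation*}
\sum_{v\in F}(1-x_v)+\sum_{v\notin F}x_v\ge 1\qquad\text{for all }F\subseteq[n]\text{ of odd cardinality.}
\end{equation*}
Let $W$ be the set of even numbers in $\{0,\dots,n\}$. Yannakakis~\cite{Yan91} observed that $\Par_n$ is the projection to the $x$-variables of the system
\begin{equation}\label{eq:yan}
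\begin{aligned}
&\sum_{k\in W}y_{k,v}=x_v&&\text{ for all }v\in[n]\\
&\sum_{v=1}^n y_{k,v}=kz_k&&\text{ for all }k\in W\\
&\sum_{k\in W}z_k=1\\
&0\le y_{k,v}\le z_k&&\text{ for all }k\in W\text{ and }v\in[n]\,.
\end{aligned}
\end{equation}
This system has size $\Theta(n^2)$, and permuting the indices $v$ leaves it unchanged. Carr and Konjevod~\cite{CK05} gave a formulation of linear size, but it reads the coordinates in a fixed order and so is not symmetric. To our knowledge no symmetric formulation of subquadratic size has been found, while the best lower bound is of order $n\log n$. We recall this lower bound from Pashkovich's thesis~\cite{Pas12} and make no claim to it; a short proof is included below. The question left open is whether symmetry forces quadratic size.

The same question arises for every nonempty set $W\subseteq\{0,\dots,n\}$ and the \emph{cardinality constrained polytope}
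\begin{equation*}
P_W=\conv\{x\in\{0,1\}^n\,:\,|x|\in W\},\qquad\text{where }|x|=x_1+\dots+x_n\,.
\end{equation*}
These are exactly the $0/1$-polytopes in $\RR^n$ that are invariant under all coordinate permutations. System~\eqref{eq:yan} is a symmetric formulation of $P_W$ of size $O(n|W|)$. Without symmetry, size $O(n\log n)$ suffices for every $W$. Indeed, $P_W$ is a projection of a face of the cardinality indicating polytope, whose vertices record $|x|$ in $n+1$ additional $0/1$-coordinates, and that polytope has an extension of this size~\cite{KP11}.

Earlier results suggest that the obvious symmetric formulation is the best one. Pashkovich~\cite{Pas14} proved this, up to a constant factor, for the permutahedron and for the cardinality indicating polytope, both of which need size $\Omega(n^2)$. Pokutta~\cite{Pok26} recently proved the corresponding cubic bound for the spanning tree polytope. For the parity polytope itself, even semidefinite extensions have exponential size if they must also respect the flipping of pairs of coordinates~\cite{FSP15}. Here, as in~\cite{Yan91,Pas14,ADO21}, the group consists of the permutations only.

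We show that the parity polytope behaves differently. Write $\sxc(P)$ for the smallest size of a symmetric extension of $P$. Then
\begin{equation*}
\sxc(\Par_n)=O(n\log^3 n)\,.
\end{equation*}
This settles the question up to a factor $O(\log^2 n)$, which we have not been able to remove.

For general $W$ the answer depends on a single parameter. A \emph{gap} of $W$ is a pair $c<c'$ of consecutive elements of $W$ whose \emph{length} $c'-c$ is at least two. Let $h(W)$ be the largest integer $h$ such that
\begin{equation*}
W\text{ has at least }h\text{ gaps of length at least }\sqrt h\,,
\end{equation*}
and put $h(W)=1$ if there is no gap. Unless $P_W$ is a point or a segment, we prove that $\sxc(P_W)$ equals $n\,h(W)$ up to a polylogarithmic factor. If $h(W)\ge n^\delta$ for a fixed $\delta>0$, then
\begin{equation*}
\sxc(P_W)=\Theta\bigl(n\,h(W)\bigr)\,.
\end{equation*}
In particular, no permutation invariant $0/1$-polytope in $\RR^n$ needs quadratic size. The worst case is $\Theta(n^{5/3})$, and it is attained by requiring $|x|$ to be divisible by $\lceil n^{1/3}\rceil$.

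The starting point is the main idea of~\cite{Pas14}, which refines the method of~\cite{Yan91,KPT12}. In a symmetric extension of size less than $\binom n2$, every variable is attached to at most one coordinate. Such an extension is therefore described by a short list of functions of the cardinality $|x|$. We show that for $P_W$ these functions have to solve a communication problem: they must compare the cardinality of a vertex with the cardinality of the set that indexes an inequality, with an error that depends on the gaps of $W$. Conversely, every protocol for this problem yields a symmetric extension. Randomized protocols were first used to build extensions in~\cite{FFGT15}. Here the players see only two numbers, and this keeps the result symmetric.

The rest of the paper has four sections. Section~\ref{sec:def} fixes the notation and states the known results that we use. Section~\ref{sec:sub} passes from protocols to symmetric extensions, and from symmetric extensions to matrices of small nonnegative rank. Sections~\ref{sec:par} and~\ref{sec:card} apply this to the parity polytope and to general cardinality constrained polytopes.

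\section{Extensions, Slacks and Protocols}\label{sec:def}

An \emph{extension} of a polytope $P\subseteq\RR^n$ is a polytope $Q\subseteq\RR^d$ with a linear map $p$ such that $p(Q)=P$. Its \emph{size} is the number of facets of $Q$. Let the symmetric group $\Sym(n)$ act on $\RR^n$ by permuting coordinates, and let $P$ be invariant, with vertex set $X$. The extension is \emph{symmetric} if for every $\pi\in\Sym(n)$ some affine isomorphism $\varkappa_\pi$ of $\RR^d$ maps $Q$ onto itself and satisfies $p(\varkappa_\pi.y)=\pi.p(y)$ for all $y\in p^{-1}(X)$. Our lower bounds hold for this general notion. In our constructions $Q$ is the intersection of an affine subspace with $\RR^d_+$, and the maps $\varkappa_\pi$ are coordinate permutations.

From now on $X$ is the vertex set of $P_W$. An integer $f$ with $c<f<c'$ for some gap $(c,c')$ of $W$ is a \emph{hole}. Whenever a hole $f$ is under discussion, $(c,c')$ denotes its gap, and
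\begin{equation*}
\ell=c'-c\,,\qquad \theta=\frac{f-c}{\ell}\in(0,1)\,.
\end{equation*}
For a set $F\subseteq[n]$ of cardinality $f$ and a point $x\in\RR^n$ put
\begin{equation*}
u=\sum_{v\in F}(1-x_v)\,,\qquad w=\sum_{v\notin F}x_v\,,\qquad k=|x|=f-u+w\,.
\end{equation*}
Define the affine function
\begin{equation}\label{eq:slack}
\begin{aligned}
\sigma_F(x)&=(1-\theta)u+\theta w-\theta(1-\theta)\ell\\
&=u+\theta(k-c')\;=\;w+(1-\theta)(c-k)\,.
\end{aligned}
\end{equation}
The three expressions agree because $w-u=k-f$. The inequality $\sigma_F\ge0$ is a multiple of the cardinality forcing inequality
\begin{equation*}
(c'-f)\sum_{v\in F}x_v-(f-c)\sum_{v\notin F}x_v\le c\,(c'-f)\,.
\end{equation*}
The following description is due to Camion and Maurras~\cite{CM82} and to Gr\"otschel~\cite{Gro04}.

\begin{lemma}\label{lem:desc}
The polytope $P_W$ consists of the points $x\in[0,1]^n$ with $\min W\le|x|\le\max W$ and $\sigma_F(x)\ge0$ for all $F\subseteq[n]$ whose cardinality is a hole.
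\end{lemma}

The next lemma is Pashkovich's structure theorem~\cite[Sections~2 and~3]{Pas14}, specialized to $0/1$-vertices.

\begin{lemma}\label{lem:pash}
Let $n\ge9$, and let $P_W$ have a symmetric extension of size $d<\binom n2$. Then there are $\iota\le d/n$ pairs of functions $g_i^0,g_i^1:W\to\RR_+$ with the following property. Every affine function that is nonnegative on $P_W$ agrees on $X$ with the sum of a nonnegative function of $|x|$ and a nonnegative combination of the functions
\begin{equation}\label{eq:comp}
g_i^0(|x|)\,(1-x_v)+g_i^1(|x|)\,x_v\,,\qquad i\in[\iota],\ v\in[n]\,.
\end{equation}
\end{lemma}

In~\cite{Pas14} this is phrased as follows. The extension may be replaced by the intersection of an affine subspace with a nonnegative orthant of dimension at most $d$. There is then a section, i.e.\ a choice of a preimage for each vertex, whose components are either functions of $|x|$ or come in groups of $n$ of the form~\eqref{eq:comp}. The statement about affine functions follows by linear programming duality.

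A \emph{protocol} is a finite rooted tree whose inner nodes belong to one of two players, Alice and Bob. Alice knows an integer $f$ and Bob knows an integer $k\ne f$. At each node the owner selects a child at random, with probabilities depending only on the owner's input. Each leaf carries one of the answers ``$k<f$'' and ``$k>f$''. The \emph{size} of the protocol is its number of leaves. Collecting the factors contributed by each player shows that the leaf $i$ is reached with probability $p_i(f)q_i(k)$, for some nonnegative functions $p_i$ and $q_i$.

Nisan~\cite{Nis93} showed that two $L$-bit integers can be compared with constant error by exchanging $O(\log L)$ bits. By Newman's theorem~\cite{New91} this needs no shared randomness. In our terms the result reads as follows.

\begin{lemma}\label{lem:nisan}
There is a protocol of size $(\log n)^{O(1)}$ that errs with probability at most $1/10$ on each pair of distinct inputs $f,k\in\{0,\dots,n\}$.
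\end{lemma}

Finally, the \emph{nonnegative rank} of a matrix is the least number of nonnegative matrices of rank one that sum to it.

\section{Symmetric Extensions of Subquadratic Size}\label{sec:sub}

This section contains the two reductions on which all our bounds rest. Call a protocol \emph{admissible} for a set of holes if, for every hole $f$ in this set and every $k\in W$, its error probability is at most
\begin{equation}\label{eq:adm}
\theta\,\frac{k-c'}{k-f}\quad\text{if }k\ge c'\,,\qquad\qquad
(1-\theta)\,\frac{c-k}{f-k}\quad\text{if }k\le c\,.
\end{equation}
Thus no error is allowed at the two ends of the gap. Far from the gap, the protocol has to be only slightly better than answering ``$k<f$'' with probability $\theta$.

\begin{theorem}\label{thm:up}
If some protocol of size $r$ is admissible for all holes of $W$, then $\sxc(P_W)\le(r+3)n+1$.
\end{theorem}

\begin{proof}
Let $I_<$ and $I_>$ be the sets of leaves with the answers ``$k<f$'' and ``$k>f$''. Map each vertex $x\in X$ to the nonnegative vector $s(x)$ with the following coordinates:
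\begin{equation*}
\begin{aligned}
&x_v\ \text{ and }\ 1-x_v&&\text{ for }v\in[n]\,,\\
&z_k=1\text{ if }|x|=k,\text{ and }z_k=0\text{ otherwise}&&\text{ for }k\in W\,,\\
&y_{i,v}=q_i(|x|)\,(1-x_v)&&\text{ for }i\in I_>,\ v\in[n]\,,\\
&y_{i,v}=q_i(|x|)\,x_v&&\text{ for }i\in I_<,\ v\in[n]\,.
\end{aligned}
\end{equation*}
There are at most $(r+3)n+1$ coordinates. Let $Q$ be the intersection of the affine hull of $s(X)$ with the nonnegative orthant, and let $p$ be the projection to the $x$-variables. Every affine equation valid on $s(X)$ is valid on $Q$. In particular $\sum_k z_k=1$, and each sum $\sum_v y_{i,v}$ is a linear function of $z$. Hence $Q$ is bounded. Permuting the indices $v$ permutes the points of $s(X)$, so it maps $Q$ onto itself, compatibly with $p$.

Clearly $P_W\subseteq p(Q)\subseteq[0,1]^n$. Since $|x|=\sum_k kz_k$ on $Q$, the bounds on $|x|$ in Lemma~\ref{lem:desc} hold as well. It remains to check that $\sigma_F\ge0$ on $p(Q)$ when $f=|F|$ is a hole. Let
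\begin{equation*}
\alpha(k)=\sum_{i\in I_>}p_i(f)q_i(k)\qquad\text{and}\qquad\beta(k)=\sum_{i\in I_<}p_i(f)q_i(k)
\end{equation*}
be the probabilities of the two answers, so that $\alpha(k)+\beta(k)=1$. For a vertex $x$ with $|x|=k$ we have
\begin{equation*}
\alpha(k)u+\beta(k)w=u+\beta(k)(k-f)=w+\alpha(k)(f-k)\,.
\end{equation*}
By~\eqref{eq:slack}, the difference $\sigma_F(x)-\alpha(k)u-\beta(k)w$ therefore depends only on $k$. It equals
\begin{equation*}
\gamma(k)=\theta(k-c')-\beta(k)(k-f)=(1-\theta)(c-k)-\alpha(k)(f-k)\,.
\end{equation*}
By~\eqref{eq:adm}, the first expression is nonnegative for $k\ge c'$ and the second for $k\le c$. Thus the equation
\begin{equation*}
\sigma_F(x)=\sum_{i\in I_>}p_i(f)\sum_{v\in F}y_{i,v}+\sum_{i\in I_<}p_i(f)\sum_{v\notin F}y_{i,v}+\sum_{k\in W}\gamma(k)z_k
\end{equation*}
holds on $s(X)$, and hence on $Q$, where its right side is nonnegative.
\end{proof}

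In the other direction, Lemma~\ref{lem:pash} shows that every small symmetric extension contains a matrix that behaves like the probability of the answer ``$k<f$''.

\begin{theorem}\label{thm:low}
Let $n\ge9$, and let $P_W$ have a symmetric extension of size $d<\binom n2$. Then there is a nonnegative matrix $\beta$ of nonnegative rank at most $d/n$, with rows indexed by the holes and columns indexed by $W$, such that for every hole $f$ and every $k\in W$
\begin{align}
&\beta(f,k)\le\theta\ \text{ if }k\ge c'\,,&&\beta(f,c')=0\,,\label{eq:right}\\
&0<\beta(f,k)\le n\ \text{ if }1\le k\le c\,,&&\beta(f,c)=1\ \text{ if }c\ge1\,.\label{eq:left}
\end{align}
\end{theorem}

\begin{proof}
For each hole $f$ fix a set $F$ of cardinality $f$ and represent $\sigma_F$ as in Lemma~\ref{lem:pash}. Average this representation over the permutations that map $F$ onto itself. The coefficient of the function~\eqref{eq:comp} then takes one value $\lambda_i(f)\ge0$ for all $v\in F$, and one value $\mu_i(f)\ge0$ for all $v\notin F$. Hence, for all vertices $x$,
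\begin{equation}\label{eq:four}
\sigma_F(x)=\alpha\,u+\alpha'\,(f-u)+\beta\,w+\beta'\,(n-f-w)+\gamma\,.
\end{equation}
Here $\alpha,\alpha',\beta,\beta',\gamma$ are nonnegative and depend only on $f$ and $k=|x|$, and
\begin{equation*}
\beta=\beta(f,k)=\sum_{i\in[\iota]}\mu_i(f)\,g_i^1(k)\,.
\end{equation*}
This gives the bound on the nonnegative rank.

For $k\ge c'$ take a vertex whose support contains $F$. Then $u=0$ and $w=k-f$, so~\eqref{eq:slack} and~\eqref{eq:four} give $\beta(k-f)\le\theta(k-c')$. This proves~\eqref{eq:right}.

For $1\le k\le c$ take a vertex $x$ whose support lies in $F$, so that $u=f-k$ and $w=0$. Since $k\ge1$ and $f<n$, we can move one of its ones out of $F$ and obtain a vertex $x'$ with $u=f-k+1$ and $w=1$. By~\eqref{eq:slack} we have $\sigma_F(x')=\sigma_F(x)+1$. Equation~\eqref{eq:four} for $x$ and $x'$ yields
\begin{align*}
\alpha(f-k)+\alpha'k+\beta'(n-f)+\gamma&=(1-\theta)(c-k)\,,\\
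\alpha-\alpha'+\beta-\beta'&=1\,.
\end{align*}
The first equation gives $\alpha<1$, and then the second gives $\beta>0$. Moreover $\beta\le\sigma_F(x')\le 1+c-k\le n$. If $k=c$, the first equation forces $\alpha=\alpha'=\beta'=0$, and so $\beta=1$.
\end{proof}

\section{Parity Polytope}\label{sec:par}

We now prove that symmetric extensions of the parity polytope can have nearly linear size.

\begin{theorem}\label{thm:par}
For $n\ge9$ we have $n\log_2\lfloor n/2\rfloor\le\sxc(\Par_n)=O(n\log^3n)$.
\end{theorem}

For the lower bound we may assume that the size $d$ of the extension is less than $\binom n2$. Take $\beta$ from Theorem~\ref{thm:low} and write it as a sum of at most $d/n$ nonnegative matrices of rank one. The support of a row of $\beta$ is determined by the set of summands that are nonzero in this row, so there are at most $2^{d/n}$ different supports. For holes $f<f'$ we have $\beta(f,f+1)=0<\beta(f',f+1)$. Hence the $\lfloor n/2\rfloor$ rows have different supports, and the lower bound follows.

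For the upper bound, encode the answer ``$k>f$'' by $+1$ and the answer ``$k<f$'' by $-1$. The \emph{bias} of a protocol on $(f,k)$ is the probability of the correct answer minus that of the wrong one. Put $\Delta=|k-f|$. Every gap has $\ell=2$ and $\theta=1/2$, so~\eqref{eq:adm} says precisely that
\begin{equation}\label{eq:bias}
\text{the bias on }(f,k)\text{ is at least }1/\Delta\,.
\end{equation}
We first achieve this, with some room to spare, by a random choice among deterministic protocols of constant size. Let $L=\lceil\log_2(n+1)\rceil$. The next lemma is a weighted version of the standard way to compare two numbers with bias of order $1/L$.

\begin{lemma}\label{lem:background}
There is a probability distribution on deterministic protocols of size at most $8$ whose expected bias on any distinct $f,k\in\{0,\dots,n\}$ is at least
\begin{equation*}
\frac1{16\sqrt{2\Delta}}+\frac1{2L+2}\,.
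\end{equation*}
\end{lemma}

\begin{proof}
Since $\sum_{j\ge0}2^{-j/2}<4$, there are probabilities $\pi_0,\dots,\pi_L$ with sum one and
\begin{equation*}
\pi_j\ge\frac{2^{-j/2}}8+\frac1{2L+2}\,.
\end{equation*}
Choose independently a level $j$ according to these probabilities, a uniform shift $t\in\{0,\dots,2^L-1\}$, a uniform function $\chi:\{0,\dots,2^L\}\to\{\pm1\}$ and a uniform sign $\zeta$. Put $a=f+t$ and $b=k+t$. Both numbers are less than $2^{L+1}$. Let $a_j$ and $b_j$ be their binary digits of value $2^j$. Alice sends $a_j$ and $\chi(\lfloor a/2^{j+1}\rfloor)$. If $a_j=b_j$, Bob answers $\zeta$. Otherwise he answers
\begin{equation*}
(b_j-a_j)\,\chi(\lfloor a/2^{j+1}\rfloor)\,\chi(\lfloor b/2^{j+1}\rfloor)\,.
\end{equation*}

Fix $t$, and let $j^*$ be the highest digit in which $a$ and $b$ differ. For $j=j^*$ the answer is correct. For $j>j^*$ it equals $\zeta$, and for $j<j^*$ it equals $\zeta$ or involves $\chi$ at two different arguments. So for $j\ne j^*$ its mean is zero, and the expected bias is the mean of $\pi_{j^*}$ over $t$.

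The event $j^*\ge i$ requires a multiple of $2^i$ in the interval $(\min\{a,b\},\max\{a,b\}]$. For $i\le L$ this has probability at most $\Delta/2^i$, and for $i>L$ it does not occur. Taking the least $i$ with $2^i\ge2\Delta$, we see that $2^{j^*}<2\Delta$ with probability at least $1/2$. The claimed bound follows.
\end{proof}

For small $\Delta$ this bias is too weak; for $\Delta=1$ no error is allowed at all. We correct this by a test for closeness whose false alarms cancel in expectation.

\begin{lemma}\label{lem:seed}
Let $D=4608$. There is a probability distribution on deterministic protocols of size $O(1)$ with the following properties. If $1\le\Delta\le D$, each of the protocols answers correctly. If $\Delta>D$, the expected bias is at least $1/\Delta+1/(6L+6)$.
\end{lemma}

\begin{proof}
Choose a uniform function $\eta:\{-D,\dots,n+D\}\to\ZZ/3\ZZ$ and, independently, a protocol from Lemma~\ref{lem:background}. Alice sends $\eta(f)$ and the residue of $f$ modulo $2D+1$. Bob computes the unique integer $f'$ that has this residue and satisfies $|k-f'|\le D$. He puts $\xi=+1$ if $k>f'$ and $\xi=-1$ otherwise. Then
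\begin{equation*}
\begin{aligned}
&\text{he answers }\xi&&\text{ if }\eta(f)-\eta(f')=0\,,\\
&\text{he answers }-\xi&&\text{ if }\eta(f)-\eta(f')=1\,,\\
&\text{they run the protocol from Lemma~\ref{lem:background}}&&\text{ if }\eta(f)-\eta(f')=2\,.
\end{aligned}
\end{equation*}

If $\Delta\le D$, then $f'=f$, the first case always occurs, and the answer is correct. If $\Delta>D$, then $f'\ne f$ and each case has probability $1/3$. Since $\xi$ depends only on $f$ and $k$, the first two cases cancel. The expected bias is thus at least
\begin{equation*}
\frac1{48\sqrt{2\Delta}}+\frac1{6L+6}\,,
\end{equation*}
and $48\sqrt{2\Delta}<\Delta$ because $\Delta>2\cdot48^2$.
\end{proof}

It remains to make the random choice part of the protocol, which we do by Newman's sampling argument~\cite{New91}. Draw $N=144L(L+1)^2$ protocols independently from the distribution of Lemma~\ref{lem:seed}. Fix a pair $(f,k)$ with $\Delta>D$. By Hoeffding's inequality, the average of the $N$ biases is less than $1/\Delta$ with probability at most
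\begin{equation*}
\exp\Bigl(-\frac{N}{2(6L+6)^2}\Bigr)=e^{-2L}\,.
\end{equation*}
There are at most $4^L<e^{2L}$ pairs, so some sample is good for all of them. Let Alice select one protocol of this sample uniformly at random and announce her choice, and let the players run it. The resulting protocol has size $O(\log^3n)$. It satisfies~\eqref{eq:bias} for $\Delta>D$ by the choice of the sample, and it never errs for $\Delta\le D$. Theorem~\ref{thm:up} now completes the proof of Theorem~\ref{thm:par}.

\section{Cardinality Constrained Polytopes}\label{sec:card}

\begin{theorem}\label{thm:card}
Let $n\ge9$, let $W\subseteq\{0,\dots,n\}$ with $W\not\subseteq\{0,n\}$, and let $h=h(W)$. Then, with absolute constants,
\begin{equation*}
\Omega\Bigl(nh\,\frac{\log(h+1)}{\log n}\Bigr)\le\sxc(P_W)\le nh\,(\log n)^{O(1)}\,.
\end{equation*}
If $h\ge n^\delta$ for some $\delta>0$, then $\sxc(P_W)=\Theta(nh)$, with constants depending only on $\delta$.
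\end{theorem}

The lengths of all gaps sum to at most $n$, so $h\le n^{2/3}$.

We begin with the lower bound. It is well known that a matrix with unit diagonal and all other entries at most $\eps$ in absolute value has rank at least a constant times the minimum of its order and $\eps^{-2}$; see~\cite{Alo09}. Theorem~\ref{thm:low} makes the entries small on only one side of the diagonal. The following lemma shows that this is enough for the nonnegative rank.

\begin{lemma}\label{lem:skew}
Let $0<\eps\le1/4$, $C\ge1$ and $\kappa=\log(C/\eps)/\log(1/\eps)$. Let $M$ be an $m\times m$ matrix with entries in $[0,C]$, such that $M_{ii}=1$ for all $i$ and $M_{ij}\le\eps$ for all $i<j$. Then the nonnegative rank $r$ of $M$ satisfies
\begin{equation*}
r\ge\frac1{56}\min\Bigl\{\frac m\kappa,\frac1{\eps^2}\Bigr\}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Put $E=C/\eps\ge4$ and note that $1\le\kappa\le E$. We may assume $r\le\eps^{-2}$. Passing to a leading principal submatrix, we may also assume $m\le\lceil\kappa\eps^{-2}\rceil\le2E^3$. Write
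\begin{equation*}
M_{ij}=\sum_{t=1}^r p_t(i)q_t(j)
\end{equation*}
with nonnegative factors, scaled so that $\max_jq_t(j)=1$. Then $p_t(i)\le C$. Give the pair $(t,i)$ the \emph{weight} $\omega_t(i)=p_t(i)q_t(i)$. Each weight is at most $1$, and the total weight is $m$.

First we bound the contribution of large weights. Fix $t$ and a threshold $\tau\ge2\eps$. If $\omega_t(i)\ge\tau$, then $q_t(i)\ge\tau/C\ge1/E$, and for all $j>i$
\begin{equation*}
q_t(j)\le\frac{\eps}{p_t(i)}\le\frac\eps\tau\,q_t(i)\,.
\end{equation*}
So at most $1+\log E/\log(\tau/\eps)$ indices $i$ have $\omega_t(i)\ge\tau$. Use this with $\tau=\sqrt\eps$ and with $\tau=2\eps$. For each $t$, the weights that are at least $2\eps$ sum to at most
\begin{equation}\label{eq:heavy}
(1+2\kappa)+\sqrt\eps\,\bigl(1+\kappa\log_2(1/\eps)\bigr)\le5\kappa\,,
\end{equation}
where we used $\sqrt\eps\log_2(1/\eps)\le1.1$.

To treat the small weights, we compare $q_t(i)$ with a discounted sum of the later values of $q_t$. Put $J=10\ln E$, $\lambda=e^{-J/m}$ and $\eta=\eps^3/(CJ)$, and define
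\begin{equation*}
Q_t(i)=\eta+\sum_{j>i}\lambda^{j-i}q_t(j)\quad(0\le i\le m)\,,\qquad
\rho_t(i)=\frac{q_t(i)}{Q_t(i)}\quad(1\le i\le m)\,.
\end{equation*}
We have $Q_t(i-1)\ge\lambda\,(q_t(i)+Q_t(i))$, i.e.\ $1+\rho_t(i)\le Q_t(i-1)/(\lambda Q_t(i))$. Moreover,
\begin{equation*}
\frac{Q_t(0)}{Q_t(m)}\le1+\frac m\eta\le1+20E^7\le E^{10}=e^J\,.
\end{equation*}
Taking the product over $i$ gives
\begin{equation}\label{eq:tele}
\sum_{i=1}^m\ln\bigl(1+\rho_t(i)\bigr)\le2J\qquad\text{for every }t\,.
\end{equation}
On the other hand, $\sum_{j>i}\lambda^{j-i}\le1/(e^{J/m}-1)\le m/J$. Hence for every $i$
\begin{equation}\label{eq:row}
\sum_{t=1}^rp_t(i)Q_t(i)\le rC\eta+\sum_{j>i}\lambda^{j-i}M_{ij}\le\frac{2\eps m}J\,.
\end{equation}

Call a pair $(t,i)$ \emph{regular} if $0<\omega_t(i)<2\eps$ and $\rho_t(i)\le1$. By~\eqref{eq:tele}, for each $t$ at most $3J$ indices have $\rho_t(i)>1$. Those among them with weight below $2\eps$ have total weight at most
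\begin{equation*}
6\eps J=60\kappa\,\eps\ln(1/\eps)\le23\kappa\,.
\end{equation*}
Together with~\eqref{eq:heavy}, this shows that the pairs that are not regular have total weight at most $28\kappa r$. If this is at least $m/2$, we are done.

Otherwise the regular pairs have total weight at least $m/2$. In the following, all sums run over the regular pairs. Since $\rho\le\ln(1+\rho)/\ln2$ on $[0,1]$, inequality~\eqref{eq:tele} gives $\sum\rho_t(i)\le3Jr$. Since $\omega_t(i)/\rho_t(i)=p_t(i)Q_t(i)$, inequality~\eqref{eq:row} gives $\sum\omega_t(i)/\rho_t(i)\le2\eps m^2/J$. Finally $\sqrt{\omega_t(i)}\ge\omega_t(i)/\sqrt{2\eps}$. The Cauchy--Schwarz inequality now yields
\begin{equation*}
\frac{m^2}{8\eps}\le\Bigl(\sum\sqrt{\omega_t(i)}\Bigr)^2\le\Bigl(\sum\frac{\omega_t(i)}{\rho_t(i)}\Bigr)\Bigl(\sum\rho_t(i)\Bigr)\le6\eps m^2r\,,
\end{equation*}
and so $r\ge1/(48\eps^2)$.
\end{proof}

Consider a symmetric extension of $P_W$ of size $d$. Since $W\not\subseteq\{0,n\}$, the polytope has dimension at least $n-1$, and so $d\ge n$. This proves the lower bound when $h<16$. The bound also holds when $d\ge\binom n2$, because $h\le n^{2/3}$.

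In the remaining case take $\beta$ from Theorem~\ref{thm:low}. Choose $m=h-1$ gaps of length at least $\sqrt h$ with left ends $1\le c_1<\dots<c_m$, and put
\begin{equation*}
M_{ij}=\beta(c_i+1,c_j)\,.
\end{equation*}
The hole $c_i+1$ has $\theta=1/\ell\le1/\sqrt h$. By~\eqref{eq:right} and~\eqref{eq:left}, the matrix $M$ satisfies the hypotheses of Lemma~\ref{lem:skew} with $\eps=1/\sqrt h$ and $C=n$. Here $\kappa\le3\log n/\log h$. Therefore
\begin{equation*}
\frac dn\ge\frac{(h-1)\log h}{168\log n}\,.
\end{equation*}
This proves the first lower bound of Theorem~\ref{thm:card}, and for $h\ge n^\delta$ it gives $d=\Omega(\delta nh)$.

For the upper bound we treat gaps of similar length together. Let $R=(\log n)^{O(1)}$ be the size of the protocol in Lemma~\ref{lem:nisan}.

\begin{lemma}\label{lem:class}
Let $G\ge2$ and $D\ge1$ be integers, and let $p$ be a prime with $p\ge60GD$ and $p^D>n+16$. Then there is a protocol of size $O(p^2+pDR)$ that is admissible for all holes whose gap has length $G\le\ell<2G$.
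\end{lemma}

\begin{proof}
Since $\ell\ge G$, Alice can choose an integer $t$ with $c<tG\le c'$. Bob computes $b=\lfloor k/G\rfloor$. As $k\in W$, we have $k<f$ if and only if $b<t$. Call the input \emph{near} if $|b-t|\le8$ and \emph{far} otherwise. Our protocol will never err on near inputs.

On far inputs $|k-f|>6G>3\ell$, because $|f-tG|<2G$. Put $\mu=\theta(1-\theta)$, and note that $\mu\ge(\ell-1)/\ell^2\ge1/(4G)$. The two bounds in~\eqref{eq:adm} equal $\theta-\mu\ell/(k-f)$ and $1-\theta-\mu\ell/(f-k)$. So on far inputs it suffices that the probability $\beta$ of the answer ``$k<f$'' satisfies
\begin{equation}\label{eq:far}
\beta\le\theta-\frac\mu3\ \text{ if }k>f\,,\qquad\beta\ge\theta+\frac\mu3\ \text{ if }k<f\,.
\end{equation}

We use polynomial fingerprints. For $j\in\{-8,\dots,n+8\}$ let $\varphi_j$ be the polynomial over $\FF_p$ without constant term whose coefficients in degrees $1,\dots,D$ are the digits of $j+8$ in base $p$. We identify $\FF_p$ with $\{0,\dots,p-1\}$ and put $\nu=\lfloor p/(4D)\rfloor\ge p/(8D)$.

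Alice picks $a\in\FF_p$ uniformly. She sends $a$, the residue of $t$ modulo $17$, and the quotient $\lfloor\varphi_t(a)/\nu\rfloor$, which takes at most $8D$ values. Bob computes the unique $t'\equiv t\pmod{17}$ with $|b-t'|\le8$, and says whether $\lfloor\varphi_{t'}(a)/\nu\rfloor$ equals Alice's quotient. If it does, Alice also sends the remainder of $\varphi_t(a)$ modulo $\nu$, and Bob says whether $\varphi_t(a)=\varphi_{t'}(a)$. The protocol ends in one of three ways.
\begin{enumerate}
\item If $\varphi_t(a)=\varphi_{t'}(a)$, Bob answers ``$k<f$'' exactly when $b<t'$.
\item If the quotients agree but the remainders differ, Alice answers ``$k<f$'' with probability $\theta$.
\item If the quotients differ, the players run the protocol of Lemma~\ref{lem:nisan} on $(f,k)$. Alice then answers ``$k<f$'' with probability $\theta+\mu$ if that protocol said ``$k<f$'', and with probability $\theta-\mu$ otherwise. Both numbers lie in $[0,1]$.
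\end{enumerate}
The size is at most $17\cdot p\cdot8D\cdot(4\nu+2R)=O(p^2+pDR)$.

On near inputs $t'=t$, so the first case occurs and the answer is correct. On far inputs $t'\ne t$. Then $\varphi_t-\varphi_{t'}$ is a nonconstant polynomial of degree at most $D$, and it takes each value at most $D$ times. Hence the first case has probability at most
\begin{equation*}
\frac Dp\le\frac1{60G}\le\frac\mu{15}\,.
\end{equation*}
If the quotients agree, then $\varphi_t(a)-\varphi_{t'}(a)$ is one of at most $2\nu$ fixed residues. This happens for at most $2\nu D\le p/2$ values of $a$, so the third case has probability at least $1/2$. Conditioned on the third case, the probability of the answer ``$k<f$'' deviates from $\theta$ by at least $4\mu/5$ in the correct direction. Altogether $\beta$ deviates from $\theta$ in the correct direction by at least
\begin{equation*}
\frac12\cdot\frac{4\mu}5-\frac\mu{15}=\frac\mu3\,,
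\end{equation*}
which is~\eqref{eq:far}.
\end{proof}

We combine these protocols as follows. By the maximality of $h$, at most $h$ gaps have length at least $\sqrt{h+1}$. If $f$ lies in one of them, Alice names the gap and Bob answers correctly. This takes at most $2h$ leaves. Otherwise Alice announces the power of two $G$ with $G\le\ell<2G$, and the players run the protocol of Lemma~\ref{lem:class}. Here $G\le\sqrt{2h}$. By Bertrand's postulate we can choose $p=O(GD+(n+17)^{1/D})$.

For $D=\lceil\log_2(n+17)\rceil$ we have $p=O(G\log n)$. Summing over $G$ gives total size
\begin{equation*}
O\bigl(h\log^2n+\sqrt h\,R\log^2n\bigr)=h\,(\log n)^{O(1)}\,.
\end{equation*}
If $h\ge n^\delta$, take $D=\lceil4/\delta\rceil$ instead. With constants depending on $\delta$, we then have $p=O(G+n^{\delta/4})$, and the total size is
\begin{equation*}
O\bigl(h+n^{\delta/2}\log n+\sqrt h\,R\log n\bigr)=O(h)\,.
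\end{equation*}
In both cases Theorem~\ref{thm:up} gives the stated upper bound. This completes the proof of Theorem~\ref{thm:card}.

\begin{corollary}
Fix $\delta>0$. If $W$ consists of the multiples of an integer $q$ with $n^\delta\le q\le n^{1-\delta}$, then
\begin{equation*}
\sxc(P_W)=\Theta\bigl(n\min\{q^2,n/q\}\bigr)\,.
\end{equation*}
The maximum of $\sxc(P)$ over all permutation invariant $0/1$-polytopes $P\subseteq\RR^n$ is $\Theta(n^{5/3})$.
\end{corollary}

\begin{proof}
The multiples of $q$ have $\lfloor n/q\rfloor$ gaps, all of length $q$. Hence $h(W)=\min\{q^2,\lfloor n/q\rfloor\}$, and Theorem~\ref{thm:card} gives the first claim. The choice $q=\lceil n^{1/3}\rceil$ shows that the maximum is $\Omega(n^{5/3})$.

Conversely, let $W\not\subseteq\{0,n\}$ be arbitrary; in the excluded cases $P_W$ is a point or a segment. If $h(W)\ge\sqrt n$, then $\sxc(P_W)=O(n\,h(W))=O(n^{5/3})$. Otherwise $\sxc(P_W)\le n^{3/2}(\log n)^{O(1)}=O(n^{5/3})$.
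\end{proof}

\end{document}
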